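\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\ds}{\,\mathrm{d}s}

\begin{document}
\title[The thin film Muskat problem via a sum of squares]{Bounded weak solutions to the thin film Muskat problem via a sum of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the results of Lauren\c{c}ot and Matioc on polynomial Liapunov functionals and bounded weak solutions for the thin film Muskat problem. The dissipation of each functional is written as an explicit sum of squares, from which both monotonicity and convexity follow. The estimates are shown to hold for every bounded weak solution. Such a solution is then constructed, in any space dimension, by means of a scalar cut-off which preserves all the functionals.
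\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The thin film Muskat problem is the degenerate cross-diffusion system
\begin{subequations}\label{tfm}
\begin{align}
\partial_t f &= \mathrm{div}\left(f\nabla[(1+R)f+Rg]\right) \;\text{ in }\; (0,\infty)\times\Omega\,,\\
\partial_t g &= \mu R\,\mathrm{div}\left(g\nabla[f+g]\right) \;\text{ in }\; (0,\infty)\times\Omega\,,
\end{align}
with the boundary and initial conditions
\begin{align}
\nabla f\cdot\mathbf{n}=\nabla g\cdot\mathbf{n}&=0 \;\text{ on }\; (0,\infty)\times\partial\Omega\,,\\
(f,g)(0)&=u^{in}:=(f^{in},g^{in}) \;\text{ in }\; \Omega\,.
\end{align}
\end{subequations}
Here $\Omega\subset\R^d$, $d\ge1$, is a smooth bounded domain. The unknowns $f$ and $g$ are the thicknesses of two superposed fluid layers in a porous medium, and the constants $R>0$ and $\mu>0$ encode the densities and viscosities, see \cite{EMM2012}.

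Global weak solutions were first obtained from an energy and an entropy functional \cite{ELM2011,LM2013}, neither of which gives a pointwise bound. Lauren\c{c}ot and Matioc \cite{LM2022} discovered that \eqref{tfm} has a convex polynomial Liapunov functional of each degree $n\ge2$, and deduced the existence of bounded weak solutions when $d=1$. In \cite{LM2023} they extended these results to all dimensions and to more general coefficients. Both papers prove convexity by expanding the Hessian determinant as a double sum and rearranging its terms, and both construct solutions through a regularized implicit Euler scheme. More recently, Chen, J\"ungel, and Zhang \cite{CJZ2026} recovered the same polynomials within a general theory of entropies, referring to Lauren\c{c}ot and Matioc for their convexity.

The aim of this note is a short, self-contained proof of both theorems of \cite{LM2022}. By a \emph{bounded weak solution} to \eqref{tfm} we mean a pair $u=(f,g)$ such that
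\begin{itemize}
\item[(p1)] for each $T>0$,
\[
u\in L_{\infty,+}((0,T)\times\Omega,\R^2)\cap L_2((0,T),H^1(\Omega,\R^2))\cap W_2^1((0,T),H^1(\Omega,\R^2)')\,;
\]
\item[(p2)] for all $\varphi\in H^1(\Omega)$ and $t\ge0$,
\begin{align*}
\int_\Omega (f(t)-f^{in})\varphi\dx+\int_0^t\!\int_\Omega f\nabla[(1+R)f+Rg]\cdot\nabla\varphi\dx\ds&=0\,,\\
\int_\Omega (g(t)-g^{in})\varphi\dx+\mu R\int_0^t\!\int_\Omega g\nabla[f+g]\cdot\nabla\varphi\dx\ds&=0\,.
\end{align*}
\end{itemize}
The functionals are built from $\Phi_1(X):=L(X_1)+L(X_2)/\mu$, where $L(r):=r\ln r-r+1\ge0$, and, for $n\ge2$, from the polynomials
\begin{subequations}\label{phi}
\begin{equation}
\Phi_n(X):=\sum_{j=0}^n a_{j,n}X_1^jX_2^{n-j}\,,\qquad X=(X_1,X_2)\in\R^2\,,
\end{equation}
where $a_{0,n}:=1$ and
\begin{equation}
a_{j,n}:=\binom nj\prod_{k=0}^{j-1}\frac{k+\alpha_{k,n}}{\alpha_{k,n}}\,,\qquad \alpha_{k,n}:=R[k+\mu(n-k-1)]>0\,,
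\end{equation}
\end{subequations}
for $1\le j\le n$ and $0\le k\le n-1$.

The first result is \cite[Theorem~1.1]{LM2022}. It is stated there for sufficiently regular non-negative solutions, and we show that the regularity (p1) is enough.

\begin{theorem}\label{T1}
Let $R>0$, $\mu>0$, $d\ge1$, and $u^{in}\in L_{\infty,+}(\Omega,\R^2)$. For each $n\ge2$, the polynomial $\Phi_n$ is convex on $[0,\infty)^2$. Moreover, every bounded weak solution $u=(f,g)$ to \eqref{tfm} satisfies, for all $t\ge0$,
\begin{gather}
\int_\Omega\Phi_1(u(t))\dx+\int_0^t\!\int_\Omega\left[|\nabla f|^2+R|\nabla(f+g)|^2\right]\dx\ds\le\int_\Omega\Phi_1(u^{in})\dx\,,\tag{l1}\label{l1}\\
\int_\Omega\Phi_n(u(t))\dx\le\int_\Omega\Phi_n(u^{in})\dx\,,\qquad n\ge2\,,\tag{l2}\label{l2}\\
\|(f+g)(t)\|_\infty\le K:=\frac{1+R}{R}\|f^{in}+g^{in}\|_\infty\,.\tag{l3}\label{l3}
\end{gather}
\end{theorem}

To explain the proof, we write the system as $\partial_tu=\sum_i\partial_i(M(u)\partial_iu)$ with
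\[
M(X):=\begin{pmatrix}(1+R)X_1&RX_1\\ \mu RX_2&\mu RX_2\end{pmatrix}.
\]
The dissipation of $\int_\Omega\Phi_n(u)\dx$ is then governed by the matrix $D^2\Phi_nM$. Our main observation is that this matrix is a sum of symmetric matrices of rank at most one, so that
\begin{equation}\label{sos}
\langle D^2\Phi_n(X)M(X)\xi,\xi\rangle=\sum_{j=0}^{n-1}\frac{(n-j)a_{j,n}}{\alpha_{j,n}}X_1^jX_2^{n-1-j}\big[j\xi_1+\alpha_{j,n}(\xi_1+\xi_2)\big]^2\,.
\end{equation}
The sign of the dissipation is thus visible without any knowledge of convexity. Convexity follows afterwards from $\det M>0$ on $(0,\infty)^2$, and the Hessian determinant is never expanded.

The second result is \cite[Theorem~1.2]{LM2022} when $d=1$. Existence for $d\ge2$ is due to \cite{LM2023}.

\begin{theorem}\label{T2}
Let $R>0$, $\mu>0$, $d\ge1$, and $u^{in}\in L_{\infty,+}(\Omega,\R^2)$. Then \eqref{tfm} has a bounded weak solution, and this solution satisfies \eqref{l1}--\eqref{l3}.
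\end{theorem}

Here the point is that multiplying $M$ by a non-negative scalar function does not change the sign in \eqref{sos}. A compactly supported factor and a small linear diffusion give a system with bounded coefficients, which Galerkin's method solves directly and for which \eqref{l2} holds with no error term. By \eqref{l3}, the solution never leaves the region where the factor equals one. The cut-off therefore stays fixed throughout, and no time discretization is used. Nor do we have to pass to the limit in \eqref{l1} and \eqref{l2}, since they hold for all bounded weak solutions.

We also obtain a sharper form of \cite[Corollary~1.3]{LM2022}, with no restriction on $R$ and $\mu$.

\begin{corollary}\label{C}
Every bounded weak solution to \eqref{tfm} satisfies $\|f(t)\|_\infty\le\|f^{in}+g^{in}\|_\infty$ for all $t\ge0$.
\end{corollary}

Several ingredients are borrowed. The polynomials $\Phi_n$, the symmetry of $D^2\Phi_nM$, the limit $n\to\infty$, the regularization $\varepsilon I_2+M(X_+)$, and the shift in the proof of \eqref{l1} come from \cite{LM2022}. So does the symmetrization by $D^2\Phi_2$, which goes back to \cite{DGJ1997}. Bounded approximate solutions are produced in \cite{LM2023} by truncating the two rows of $M$ separately. That creates an error in \eqref{l2}, which is controlled there by a positive scalar damping factor and removed by an additional limit. Our cut-off is a simplification of this device. Finally, that positivity of $D^2\Phi\,M$ forces convexity of $\Phi$ is a known fact of linear algebra, see \cite[Lemma~3.2]{CJZ2026}. We have not found \eqref{sos} in the literature. No result of these papers is used below.

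Section~\ref{sec2} deals with the truncated problem. Theorem~\ref{T2} is proved in section~\ref{sec3}, and Theorem~\ref{T1} and Corollary~\ref{C} in section~\ref{sec4}. Appendix~\ref{secA} contains the proof of \eqref{sos} and its consequences, and appendix~\ref{secB} two standard lemmas. The appendices do not depend on the results of sections~\ref{sec2}--\ref{sec4}.

\bigskip

\paragraph{\textbf{Notation.}} We write $\|\cdot\|_p$ for the norm of $L_p(\Omega)$, $L_{\infty,+}$ for the bounded functions with non-negative components, $\langle\cdot,\cdot\rangle$ for the scalar product of $\R^2$, and $X_+:=(\max\{X_1,0\},\max\{X_2,0\})$. We set $V:=H^1(\Omega,\R^2)$, denote the pairing of $V'$ and $V$ by $(\cdot,\cdot)$, and put
\[
W_T:=L_2((0,T),V)\cap W_2^1((0,T),V')\,.
\]
Elements of $W_T$ are identified with their representatives in $C([0,T],L_2(\Omega,\R^2))$.

Given a continuous map $B:\R^2\to\R^{2\times2}$, we say that $u$ \emph{solves} $\mathrm{P}(B)$ if $u(0)=u^{in}$ and, for each $T>0$, $u\in W_T$, $B(u)$ is bounded on $(0,T)\times\Omega$, and
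\begin{equation}\label{weak}
\int_0^T(\partial_tu,v)\ds+\sum_{i=1}^d\int_0^T\!\int_\Omega\langle B(u)\partial_iu,\partial_iv\rangle\dx\ds=0\,,\qquad v\in L_2((0,T),V)\,.
\end{equation}
As step functions are dense in $L_2((0,T),V)$, a function with the regularity (p1) satisfies (p2) if and only if it solves $\mathrm{P}(M)$.

\section{A truncated problem}\label{sec2}

Let $u^{in}\in L_{\infty,+}(\Omega,\R^2)$ and let $K$ be as in \eqref{l3}. Throughout this section, $\theta:\R^2\to[0,1]$ is a continuous function equal to $1$ on $[0,K]^2$, and
\begin{equation}\label{Be}
B_\varepsilon(X):=\varepsilon I_2+\theta(X)M(X_+)\,,\qquad X\in\R^2\,,\ \varepsilon\ge0\,.
\end{equation}

\begin{proposition}\label{P}
Assume that $\varepsilon>0$ and that $\theta$ vanishes outside $[-1,K+1]^2$. Then $\mathrm{P}(B_\varepsilon)$ has a solution which takes its values in $[0,K]^2$ and satisfies \eqref{l1}.
\end{proposition}

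\subsection{A truncated problem: estimates}

The next lemma allows $\varepsilon=0$ and $\theta\equiv1$, so that it also covers the original system.

\begin{lemma}\label{L}
Let $\varepsilon\ge0$ and let $u=(f,g)$ be a solution to $\mathrm{P}(B_\varepsilon)$ satisfying \textup{(p1)}. Then \eqref{l1}--\eqref{l3} hold for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $n\ge2$. By Proposition~\ref{PA}~(a)--(b), the matrix
\[
D^2\Phi_nB_\varepsilon=\varepsilon D^2\Phi_n+\theta D^2\Phi_nM
\]
is positive semidefinite on $[0,\infty)^2$. Hence the chain rule, Lemma~\ref{LB1}, gives \eqref{l2}. By Proposition~\ref{PA}~(c),
\[
\|(f+g)(t)\|_n^n\le\int_\Omega\Phi_n(u(t))\dx\le\int_\Omega\Phi_n(u^{in})\dx\le\Big(\frac{1+R}{R}\Big)^n\|f^{in}+g^{in}\|_n^n\,,
\]
and \eqref{l3} follows on taking $n$-th roots and letting $n\to\infty$. In particular, $\theta(u)=1$.

For $\eta>0$, we next apply Lemma~\ref{LB1} to $\Phi(X)=\Phi_1(X_1+\eta,X_2+\eta)$, whose Hessian is diagonal with entries $1/(X_1+\eta)$ and $1/(\mu(X_2+\eta))$. Dropping the non-negative term containing $\varepsilon$, we find
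\begin{multline*}
\int_0^t\!\int_\Omega\left[\frac{f\nabla f}{f+\eta}\cdot\nabla[(1+R)f+Rg]+R\,\frac{g\nabla g}{g+\eta}\cdot\nabla[f+g]\right]\dx\ds\\
\le\int_\Omega\left[\Phi_1(f^{in}+\eta,g^{in}+\eta)-\Phi_1(f(t)+\eta,g(t)+\eta)\right]\dx\,.
\end{multline*}
The gradient of an $H^1$-function vanishes a.e.\ on its zero set. As $\eta\to0$, the integrand on the left therefore converges a.e.\ to $|\nabla f|^2+R|\nabla(f+g)|^2$, and it is dominated by a multiple of $|\nabla f|^2+|\nabla g|^2$. Since $u$ is bounded and $\Phi_1$ is continuous on $[0,\infty)^2$, dominated convergence on both sides gives \eqref{l1}.
\end{proof}

\subsection{A truncated problem: existence}

\begin{proof}[Proof of Proposition~\ref{P}]
\textsl{Galerkin approximation.} The map $B_\varepsilon$ is bounded and continuous. Since $\Phi_2(X)=X_1^2/R+(X_1+X_2)^2$, the matrix $S:=D^2\Phi_2$ is constant and positive definite. Proposition~\ref{PA}~(a) with $n=2$, applied at $X_+$, shows that
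\begin{equation}\label{coer}
\langle SB_\varepsilon(X)\xi,\xi\rangle\ge\varepsilon\langle S\xi,\xi\rangle\,,\qquad X,\xi\in\R^2\,.
\end{equation}
Let $V_m\subset V$ consist of the pairs whose components lie in the span of the first $m$ eigenfunctions of the Neumann Laplacian. The $L_2$-orthogonal projection $\Pi_m$ onto $V_m$ is also orthogonal in $V$, and $\bigcup_mV_m$ is dense in $V$. Peano's theorem provides a local solution $u_m$, with values in $V_m$ and $u_m(0)=\Pi_mu^{in}$, to
\begin{equation}\label{gal}
(\partial_tu_m,v)+\sum_{i=1}^d\int_\Omega\langle B_\varepsilon(u_m)\partial_iu_m,\partial_iv\rangle\dx=0\,,\qquad v\in V_m\,.
\end{equation}
The choice $v=Su_m\in V_m$ and \eqref{coer} give
\[
\frac{\mathrm{d}}{\mathrm{d}t}\int_\Omega\Phi_2(u_m)\dx+\varepsilon\sum_{i=1}^d\int_\Omega\langle S\partial_iu_m,\partial_iu_m\rangle\dx\le0\,.
\]
Thus $u_m$ extends to $[0,\infty)$, and $(u_m)$ is bounded in $L_2((0,T),V)$ for each $T>0$. It is also bounded in $W_T$, because \eqref{gal} implies
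\[
|(\partial_tu_m,v)|=|(\partial_tu_m,\Pi_mv)|\le\sup_{\R^2}|B_\varepsilon|\,\|u_m\|_V\|v\|_V\,,\qquad v\in V\,.
\]
Let $u$ be a limit given by Lemma~\ref{LB2} with $B=B_\varepsilon$. Then $u(0)=u^{in}$, and \eqref{gal} yields \eqref{weak} for all $v\in L_2((0,T),V_k)$ and $k\ge1$. By density, $u$ solves $\mathrm{P}(B_\varepsilon)$.

\medskip

\noindent\textsl{Non-negativity and boundedness.} Put $J:=[0,K+1]$ and define $\psi\in C^2(\R)$ by
\[
\psi(0)=\psi'(0)=0\,,\qquad\psi''(r)=\min\{1,\mathrm{dist}(r,J)\}\,.
\]
Then $\psi=0$ on $J$ and $\psi>0$ elsewhere. Let $\Psi(X):=\psi(X_1)+\psi(X_2)$. If $X_j\in J$, then $\psi''(X_j)=0$, while if $X_j\notin J$, then the $j$-th row of $\theta(X)M(X_+)$ vanishes. Hence $D^2\Psi B_\varepsilon=\varepsilon D^2\Psi$ is positive semidefinite on $\R^2$, and Lemma~\ref{LB1} gives
\[
\int_\Omega\Psi(u(t))\dx\le\int_\Omega\Psi(u^{in})\dx=0\,,\qquad t\ge0\,.
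\]
So $u$ takes its values in $J^2$ and satisfies (p1). Lemma~\ref{L} now gives \eqref{l1} and \eqref{l3}, and the latter confines $u$ to $[0,K]^2$.
\end{proof}

\section{Existence of bounded weak solutions}\label{sec3}

\begin{proof}[Proof of Theorem~\ref{T2}]
Fix $\theta$ as in Proposition~\ref{P}, and let $u_k$ be the solution obtained there for $\varepsilon=1/k$, $k\ge1$. Since $u_k$ has values in $[0,K]^2$ and $\Phi_1\ge0$, the estimate \eqref{l1} bounds $(u_k)$ in $L_2((0,T),V)$ for each $T>0$. The matrices $B_{1/k}$ are uniformly bounded, so \eqref{weak} bounds $(u_k)$ in $W_T$. Let $u$ be a limit given by Lemma~\ref{LB2} with $B=B_0$. Then $u(0)=u^{in}$ and, along the subsequence,
\[
B_{1/k}(u_k)\partial_iu_k=\frac1k\,\partial_iu_k+B_0(u_k)\partial_iu_k\rightharpoonup B_0(u)\partial_iu\;\text{ in }\;L_2((0,T)\times\Omega,\R^2)\,.
\]
Hence $u$ solves $\mathrm{P}(B_0)$. Its values lie in $[0,K]^2$, where $B_0=M$, so it is a bounded weak solution to \eqref{tfm}. It satisfies \eqref{l1}--\eqref{l3} by Lemma~\ref{L} with $\varepsilon=0$.
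\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{sec4}

\begin{proof}[Proof of Theorem~\ref{T1}]
Convexity is Proposition~\ref{PA}~(b), and the estimates are Lemma~\ref{L} with $\varepsilon=0$ and $\theta\equiv1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
By \eqref{l2} and Proposition~\ref{PA}~(c),
\[
a_{n,n}\|f(t)\|_n^n\le\int_\Omega\Phi_n(u(t))\dx\le\int_\Omega\Phi_n(u^{in})\dx\le a_{n,n}\|f^{in}+g^{in}\|_n^n\,.
\]
We divide by $a_{n,n}$, take $n$-th roots, and let $n\to\infty$.
\end{proof}

\appendix

\section{The polynomials $\Phi_n$, $n\ge2$}\label{secA}

\begin{proposition}\label{PA}
Let $n\ge2$ and $X\in[0,\infty)^2$.
\begin{itemize}
\item[(a)] The matrix $D^2\Phi_n(X)M(X)$ is symmetric and positive semidefinite, and \eqref{sos} holds.
\item[(b)] The matrix $D^2\Phi_n(X)$ is positive semidefinite. Thus $\Phi_n$ is convex on $[0,\infty)^2$.
\item[(c)] We have $(X_1+X_2)^n\le\Phi_n(X)\le a_{n,n}(X_1+X_2)^n$ and $a_{n,n}\le((1+R)/R)^n$.
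\end{itemize}
\end{proposition}

\begin{proof}
We write $a_j=a_{j,n}$ and $\alpha_j=\alpha_{j,n}$ and set, for $0\le j\le n-1$,
\[
r_j:=\frac{j+\alpha_j}{\alpha_j}\,,\qquad w_j:=\begin{pmatrix}r_j\\1\end{pmatrix},\qquad p_j(X):=(n-j)a_jX_1^jX_2^{n-1-j}\,.
\]

(a) By \eqref{phi}, $(j+1)a_{j+1}=r_j(n-j)a_j$. The gradient of $\Phi_n$ is therefore
\[
D\Phi_n=\sum_{j=0}^{n-1}p_jw_j\,.
\]
Since $p_j$ is a monomial, $X_1\partial_{X_1}p_j=jp_j$ and $X_2\partial_{X_2}p_j=(n-1-j)p_j$. Consequently,
\begin{align*}
(Dp_j)^\top M&=p_j\big[j\,(1+R,\ R)+(n-1-j)\,(\mu R,\ \mu R)\big]\\
&=p_j\,(j+\alpha_j,\ \alpha_j)=\alpha_jp_jw_j^\top\,,
\end{align*}
and we arrive at
\[
D^2\Phi_nM=\sum_{j=0}^{n-1}w_j(Dp_j)^\top M=\sum_{j=0}^{n-1}\alpha_jp_j\,w_jw_j^\top\,.
\]
This gives \eqref{sos} and, as $\alpha_jp_j(X)\ge0$, proves (a).

(b) By continuity, we may assume that $X\in(0,\infty)^2$. Then $\det M(X)=\mu RX_1X_2>0$, so (a) implies $\det D^2\Phi_n(X)\ge0$. The trace of $D^2\Phi_n(X)$ is non-negative as well, because $\Phi_n$ has positive coefficients.

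(c) Since $\alpha_j\ge Rj$, we have $1\le r_j\le(1+R)/R$. Hence
\[
1\le\binom nj^{-1}a_j=\prod_{k=0}^{j-1}r_k\le a_n\le\Big(\frac{1+R}{R}\Big)^n\,,\qquad0\le j\le n\,,
\]
and (c) follows from the binomial theorem.
\end{proof}

\section{A chain rule and a compactness lemma}\label{secB}

We use three classical properties of the Hilbert space $W_T$. It contains $C^\infty([0,T],V)$ as a dense subspace, and it embeds continuously in $C([0,T],L_2(\Omega,\R^2))$, see \cite[Chapter~1, Theorems~2.1 and~3.1]{LiMa1972}. By the Aubin--Lions lemma \cite[Chapter~1, Theorem~5.1]{Li1969}, it also embeds compactly in $L_2((0,T)\times\Omega,\R^2)$.

\begin{lemma}\label{LB1}
Let $u$ solve $\mathrm{P}(B)$, let $t>0$, and let $\Phi\in C^2(\R^2)$ have a bounded Hessian. Then
\[
\int_\Omega\Phi(u(t))\dx+\sum_{i=1}^d\int_0^t\!\int_\Omega\langle D^2\Phi(u)B(u)\partial_iu,\partial_iu\rangle\dx\ds=\int_\Omega\Phi(u^{in})\dx\,.
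\]
If the values of $u$ on $(0,t)\times\Omega$ lie in a compact set $Q$, it suffices that $\Phi$ be of class $C^2$ in a neighbourhood of $Q$.
\end{lemma}

\begin{proof}
Choose $u_k\in C^\infty([0,t],V)$ converging to $u$ in $W_t$. As $D\Phi$ is Lipschitz continuous, the functional $w\mapsto\int_\Omega\Phi(w)\dx$ is of class $C^1$ on $L_2(\Omega,\R^2)$, and
\[
\int_\Omega\big[\Phi(u_k(t))-\Phi(u_k(0))\big]\dx=\int_0^t(\partial_tu_k,D\Phi(u_k))\ds\,.
\]
The sequence $(D\Phi(u_k))$ converges to $D\Phi(u)$ in $L_2((0,t)\times\Omega,\R^2)$ and is bounded in $L_2((0,t),V)$, so it converges weakly in the latter space. Moreover, $\partial_tu_k\to\partial_tu$ strongly in $L_2((0,t),V')$ and $u_k\to u$ in $C([0,t],L_2(\Omega,\R^2))$. The above identity therefore holds for $u$, and we conclude by taking $v=D\Phi(u)$ in \eqref{weak}.

For the last assertion, note that $u(0)$ and $u(t)$ also have values in $Q$, by continuity in time. We may thus multiply $\Phi$ by a smooth cut-off function equal to $1$ near $Q$ and apply the first part.
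\end{proof}

\begin{lemma}\label{LB2}
Let $B:\R^2\to\R^{2\times2}$ be bounded and continuous, and let $(u_k)$ be bounded in $W_T$ for each $T>0$. Then a subsequence converges a.e.\ to a function $u$ and satisfies, for each $T>0$ and $1\le i\le d$,
\begin{gather*}
u_k\rightharpoonup u\;\text{ in }\;W_T\,,\qquad u_k(0)\rightharpoonup u(0)\;\text{ in }\;L_2(\Omega,\R^2)\,,\\
B(u_k)\partial_iu_k\rightharpoonup B(u)\partial_iu\;\text{ in }\;L_2((0,T)\times\Omega,\R^2)\,.
\end{gather*}
\end{lemma}

\begin{proof}
The Aubin--Lions lemma and a diagonal argument give a subsequence which converges a.e.\ and weakly in each $W_T$. The initial values converge weakly because $w\mapsto w(0)$ is a bounded linear map from $W_T$ to $L_2(\Omega,\R^2)$. Finally, for $z\in L_2((0,T)\times\Omega,\R^2)$, dominated convergence gives $B(u_k)^\top z\to B(u)^\top z$ strongly in that space. Pairing this with $\partial_iu_k\rightharpoonup\partial_iu$ yields the last claim.
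\end{proof}

\end{document}
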